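\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator*{\argmin}{arg\,min}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Nor}{\mathsf{N}}
\newcommand{\oPhi}{\overline{\Phi}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
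\newcommand{\bQ}{\widehat{\mathbf{Q}}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bGamma}{\boldsymbol{\Gamma}}
\newcommand{\hbeta}{\widehat{\bbeta}}
\newcommand{\hdelta}{\widehat{\bdelta}}
\newcommand{\hSigma}{\widehat{\bSigma}}
\newcommand{\tin}{\mathtt{in}}
\newcommand{\tout}{\mathtt{out}}

\begin{document}

\title{Tuning-Free Prediction Intervals for Synthetic Controls\\ with Arbitrary Convex Constraints}
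\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The synthetic control prediction intervals of Cattaneo, Feng, Palomba and Titiunik are computed by simulation over a set that must locally contain the constraint set centered at the unknown population weights. Their construction of this set uses thresholds, smooth constraints, and a gap between binding and non-binding constraints. We remove the containment hypothesis from their coverage theorem. It suffices to reflect the constraint set about the estimated weights and to multiply the simulated in-sample bounds by $1+1/\sqrt2$. At in-sample levels of at most $5\%$, the resulting intervals are valid for every closed convex constraint set, every design and every dimension, under arbitrary misspecification. There is no coverage loss when the score is Gaussian, or within a fixed distance of Gaussian over convex sets. The constant is sharp: with any smaller multiplier the worst-case coverage is zero at every nominal level, even for simplex weights. We also find the sharp multiplier for every dilation of the reflected set, bound the length by a universal multiple of that of the infeasible oracle interval, and show that a larger universal multiplier handles sub-Gaussian errors without any normal approximation.
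\end{abstract}

\section{Introduction}

A synthetic control (SC) predicts the untreated outcome of a treated unit by a weighted combination of donor units, with weights fitted by constrained least squares \citep{AG03,A21}. The constraints are what make the method usable with few pre-treatment periods. They also complicate inference, because the distribution of the fitted weights depends on where the population weights lie relative to the boundary of the constraint set.

\citet*{CFPT}, henceforth CFPT, give non-asymptotic prediction intervals for a broad class of causal predictands under staggered adoption. They bound the error due to the weights by repeatedly solving a conic program over a set $\Delta^\star$. Write $\cK$ for the constraint set, $\hbeta$ for the fitted coefficients and $\bbeta_0$ for their population counterpart. Theorem 1 of CFPT assumes that $\Delta^\star$ contains the part of $\cK-\bbeta_0$ near the origin. They give two ways to meet this assumption. One is the difference set $\cK-\cK$, which can make the bounds arbitrarily longer than necessary. The other classifies each constraint as binding or not by a threshold. It needs smooth, non-degenerate constraint functions, and it needs every non-binding constraint to be slack by more than the threshold. A donor with a small positive weight violates this last condition.

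Our first contribution is a coverage theorem with no such assumption. We take $\Delta^\star=\hbeta-\cK$ and multiply the simulated bounds by
\[
c_\star=1+1/\sqrt2\approx1.707 .
\]
Theorem \ref{thm:main} shows that the resulting interval is valid whenever $\cK$ is closed and convex. The design may be singular and the model misspecified. The localization condition of CFPT also disappears, and their two-sided condition on the variance estimator becomes one-sided.

Our second contribution is to show that $c_\star$ cannot be improved. With any smaller multiplier, the worst-case coverage is zero, however extreme the simulated quantiles are (Theorem \ref{thm:sharp}). The same theorem gives the exact threshold for the sets $\lambda(\hbeta-\cK)$, for every $\lambda>0$.

Two further results complete the analysis. Theorem \ref{thm:length} shows that our in-sample bounds are within a universal factor of the bounds one would compute if $\bbeta_0$ were known. Theorem \ref{thm:subg} shows that, with a larger universal multiplier, sub-Gaussian errors need no normal approximation, whatever the number of donors.

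\subsection{Related Literature}

The framework, the simulation based on the basic inequality, and the convexity of the associated events are due to \citet*{CFT21} and CFPT. We use their out-of-sample bound unchanged. Reflecting the constraint set is the analogue of passing from the basic bootstrap interval to the percentile interval. The bootstrap is inconsistent at a boundary \citep{And00}, and \citet*{WML17} compute asymptotic coverage probabilities of percentile intervals for constrained parameters.

Several recent methods are valid uniformly near the boundary. \citet{Li25} proposes a proximal bootstrap that relies on a vanishing tuning sequence. \citet{CS25} invert a tuning-free test for simplex weights of fixed dimension. \citet{Fry26}, extending \citet{K18}, allows general constraints and high-dimensional nuisance parameters through an asymptotically normal one-step estimator. \citet{KG25} use perturbed optimization problems to handle weakly determined SC weights. These guarantees are asymptotic. \citet{TK25} obtain dimension-free confidence sets for population minimizers by sample splitting. Other approaches to panel counterfactuals rest on exchangeability \citep*{CWZ21,LX26} or on a split in time \citep{S26}. None of these papers covers the plug-in simulation, and we know of no earlier result showing that a universal inflation makes it valid over all convex sets.

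The proofs use Gaussian isoperimetry and Ehrhard's inequality. Comparing a Gaussian vector with a rotated copy is a device of Maurey and Pisier \citep{P86}. Controlling constrained least squares through the concentration of a supremum follows \citet{C14}.

\subsection{Paper Organization}

Section \ref{sec:framework} fixes the notation and Section \ref{sec:uq} constructs the intervals. Section \ref{sec:theory} states the results, and Section \ref{sec:conclusion} concludes. All proofs are in the appendices.

\section{Basic Framework}\label{sec:framework}

We work in the general setting of Section 6 of CFPT. Treated unit $i$ adopts the treatment at time $T_i$, and $Y_{it}(\infty)$ is its outcome without treatment. A causal predictand $\tau$ is an average of the effects $Y_{it}(T_i)-Y_{it}(\infty)$ over chosen units and post-treatment periods.

Stack the pre-treatment features of the treated units in a vector $\bA$, and the donor features and covariates in a matrix $\bZ$ with $d$ columns. Let $\bV$ be a positive semidefinite weighting matrix and $\cK\subseteq\R^d$ a closed convex set. Let $\bp\in\R^d$ be the vector of post-treatment predictors for $\tau$. Inference is conditional on a $\sigma$-field $\sH$, given which $\bZ$, $\bV$, $\cK$ and $\bp$ are fixed and $\bA$ has finite second moments. The fitted and pseudo-true coefficients are
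\[
\hbeta\in\argmin_{\bbeta\in\cK}\,(\bA-\bZ\bbeta)'\bV(\bA-\bZ\bbeta),\qquad
\bbeta_0\in\argmin_{\bbeta\in\cK}\,\E\big[(\bA-\bZ\bbeta)'\bV(\bA-\bZ\bbeta)\,\big|\,\sH\big].
\]
We assume that both exist, with $\bbeta_0$ $\sH$-measurable. Neither needs to be unique. Define
\[
\bQ=\bZ'\bV\bZ,\quad \widehat\bgamma=\bZ'\bV(\bA-\bZ\bbeta_0),\quad \bgamma=\E[\widehat\bgamma|\sH],\quad
\bxi=\widehat\bgamma-\bgamma,\quad \bSigma=\E[\bxi\bxi'|\sH],
\]
and put $\Delta=\cK-\bbeta_0$ and $\hdelta=\hbeta-\bbeta_0$. We call $\bxi$ the score. Misspecification, $\bgamma\ne\bzero$, is allowed.

The SC prediction $\widehat\tau$ replaces the average counterfactual outcome in $\tau$ by $\bp'\hbeta$. Hence
\[
\widehat\tau-\tau=\mathsf{InErr}(\tau)+\mathsf{OutErr}(\tau),\qquad \mathsf{InErr}(\tau)=-\bp'\hdelta,
\]
where $\mathsf{OutErr}(\tau)$ is the average counterfactual outcome minus $\bp'\bbeta_0$.

\section{Uncertainty Quantification}\label{sec:uq}

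The two errors are bounded separately, at levels $\alpha_\tin$ and $\alpha_\tout$. The prediction interval is
\[
\mathcal I=\big[\,\widehat\tau-\overline M_\tin-\overline M_\tout,\ \widehat\tau-\underline M_\tin-\underline M_\tout\,\big].
\]

\subsection{In-Sample Uncertainty Quantification}

For a closed convex set $\mathcal D\ni\bzero$ and $\bv\in\R^d$, let
\[
\cM(\mathcal D,\bv)=\{\bdelta\in\mathcal D:\ \bdelta'\bQ\bdelta\le2\bv'\bdelta\}.
\]
For a covariance matrix $\bS$ and $\bG\sim\Nor(\bzero,\bS)$, define
\[
R^{\pm}(\mathcal D,\bS)=\text{the $(1-\alpha_\tin/2)$-quantile of }\sup_{\bdelta\in\cM(\mathcal D,\bG)}\mp\bp'\bdelta .
\]
These numbers lie in $[0,\infty]$. The oracle interval for $\mathsf{InErr}(\tau)$ is $[-R^-(\Delta,\bSigma),R^+(\Delta,\bSigma)]$. CFPT replace $\bSigma$ by an estimator $\hSigma$ and $\Delta$ by a set that locally contains it. We instead use
\begin{equation}\label{eq:bounds}
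\Delta^\star=\lambda(\hbeta-\cK),\qquad
\underline M_\tin=-c\,R^-(\Delta^\star,\hSigma),\qquad
\overline M_\tin=c\,R^+(\Delta^\star,\hSigma).
\end{equation}
Unless stated otherwise, $\lambda=1$ and $c=c_\star$. The set $\hbeta-\cK$ need not contain any neighborhood of the origin in $\Delta$, but it always contains the realized error $\hdelta$.

\begin{remark}[Weights Near the Boundary]
Consider one weight in $\cK=[0,1]$ and Gaussian errors. The rule of CFPT treats the constraint $w\ge0$ as binding when $\widehat w$ falls below a threshold $\varrho$, and then simulates only non-negative errors. Suppose that $w_0=\varrho/2$ and that the standard error is $o(\varrho)$. The constraint is then declared binding with probability tending to one, and the limiting coverage of the in-sample bounds is at most $1/2$. So their separation condition cannot simply be deleted. The unreflected set $\cK-\hbeta$ fails too, for every multiplier: if $w_0$ is positive but much smaller than the standard error, then $\widehat w=0$ about half of the time.
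\end{remark}

\subsection{Out-of-Sample Uncertainty Quantification}

Suppose that the centered out-of-sample error is conditionally sub-Gaussian with parameter $\sigma_\sH$. Following CFPT, we take $\underline M_\tout$ and $\overline M_\tout$ to be
\[
\E[\mathsf{OutErr}(\tau)|\sH]\mp\sqrt{2\sigma_\sH^2\log(2/\alpha_\tout)} .
\]
Any other bounds with conditional coverage $1-\alpha_\tout$ can be used in our coverage guarantees.

\subsection{Algorithmic Implementation}

Since $\bG$ is symmetric, the bounds \eqref{eq:bounds} can be computed as follows.
\begin{enumerate}[noitemsep]
\item Draw $\bG\sim\Nor(\bzero,\hSigma)$. Minimize and maximize $\bp'(\bbeta-\hbeta)$ over
\[
\{\bbeta\in\cK:\ (\bbeta-\hbeta)'\bQ(\bbeta-\hbeta)\le2\bG'(\bbeta-\hbeta)\}.
\]
\item Repeat, and record the $\alpha_\tin/2$-quantile of the minima and the $(1-\alpha_\tin/2)$-quantile of the maxima.
\item Multiply the two quantiles by $c_\star$ to obtain $\underline M_\tin$ and $\overline M_\tin$.
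\end{enumerate}
These programs have the same form as those of CFPT. As in that paper, the theory concerns exact quantiles and ignores Monte Carlo error.

\section{Theoretical Foundations}\label{sec:theory}

Let $\|\cdot\|_{\mathtt F}$ be the Frobenius norm and $\succeq$ the positive semidefinite order. With $\bG|\sH\sim\Nor(\bzero,\bSigma)$, put
\[
\epsilon_\gamma=\sup_{\cC}\big|\P(\bxi\in\cC|\sH)-\P(\bG\in\cC|\sH)\big|,
\]
where $\cC$ ranges over convex Borel sets. We call this the convex distance between the two laws.

\begin{thm}\label{thm:main}
Let $\alpha_\tin\in(0,0.05]$, $\lambda=1$ and $c=1+1/\sqrt2$. There is a constant $\epsilon_0>0$, depending only on $\alpha_\tin$, with the following property. Suppose that, with probability at least $1-\pi$ over $\sH$:
\begin{enumerate}[label=\normalfont(\alph*),noitemsep]
\item $\epsilon_\gamma\le\epsilon_0$;
\item with conditional probability at least $1-\epsilon_\Sigma$, $\hSigma\succeq\bSigma^{1/2}(\bI-\bE)\bSigma^{1/2}$ for some symmetric $\bE$ with $\|\bE\|_{\mathtt F}\le\epsilon_0$;
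\item $\mathsf{OutErr}(\tau)-\E[\mathsf{OutErr}(\tau)|\sH]$ is conditionally sub-Gaussian with parameter $\sigma_\sH$.
\end{enumerate}
Then
\begin{equation}\label{eq:coverage}
\P\Big\{\P\big(\tau\in\mathcal I\,\big|\,\sH\big)\ge1-\alpha_\tin-\alpha_\tout-\epsilon_\Sigma\Big\}\ge1-\pi .
\end{equation}
\end{thm}

The constant $\epsilon_0$ does not depend on $d$, $\cK$, $\bQ$, $\bSigma$, $\bgamma$, $\bbeta_0$ or $\bp$. For an in-sample level above $0.05$, one can run the simulation at $0.05$.

\begin{remark}[Simultaneous Prediction Intervals]\label{rem:sim}
The proof also applies to any seminorm $N$ that is fixed given $\sH$. Under (a) and (b), with conditional probability at least $1-\alpha_\tin-\epsilon_\Sigma$, $N(\hdelta)$ is at most $c_\star$ times the simulated $(1-\alpha_\tin/2)$-quantile of $\sup\{N(\bdelta):\bdelta\in\cM(\Delta^\star,\bG)\}$. The choice $N(\bdelta)=\max_k|\bp_k'\bdelta|$ bounds the in-sample errors of any number of predictands at once.
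\end{remark}

\subsection{Discussion of Conditions (a)--(c)}

Theorem 1 of CFPT has five conditions, (i)--(v). Their localization condition (ii) and containment condition (iii) have no counterpart here. The others compare as follows.

\begin{itemize}[leftmargin=*]
\item \textbf{Condition (a)} replaces their (i), which follows from a Gaussian approximation over particular convex sets. We ask for the approximation over all convex sets, which is what the multivariate Berry--Esseen theorem provides. If $\bxi=\sum_t\bxi_t$ with conditionally independent centered terms and $\bSigma$ is invertible, then $\epsilon_\gamma\le(42d^{1/4}+16)\sum_t\E[\|\bSigma^{-1/2}\bxi_t\|_2^3|\sH]$ by \citet{R19}. CFPT subtract the approximation error from the coverage. Here it costs nothing once it is below $\epsilon_0$. The value of $\epsilon_0$ that our proof yields is extremely small, however, so for non-Gaussian scores Theorem \ref{thm:main} is best read as a uniform guarantee for long pre-treatment periods.

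\item \textbf{Condition (b)} is implied by their (iv) once the Frobenius error there is at most $\epsilon_0$. It is weaker, since $\hSigma$ may overestimate $\bSigma$ by any amount and $\bSigma$ may be singular. If only $\hSigma\succeq(1-\varepsilon)\bSigma$ is known, then $\hSigma/(1-\varepsilon)$ satisfies (b).

\item \textbf{Condition (c)} is their (v).
\end{itemize}

\subsection{Sharpness of the Multiplier}

For $\lambda>0$ define
\[
c_\star(\lambda)=\frac{1+\lambda+\sqrt{1+\lambda^2}}{2\lambda}.
\]
This is the larger root of $2(c-1)(c\lambda-1)=1$. It equals $c_\star$ at $\lambda=1$ and decreases to $1$ as $\lambda\to\infty$.

\begin{thm}\label{thm:sharp}
Fix $c,\lambda>0$ in \eqref{eq:bounds}.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Let $c<c_\star(\lambda)$. There is a sequence of models along which $\P(\tau\in\mathcal I|\sH)\to0$ for all $\alpha_\tin,\alpha_\tout\in(0,1)$. These models have one treated unit, simplex weights, non-random donors, a unique $\bbeta_0$, independent standard normal errors, and $\hSigma=\bSigma$.
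\item Let $c\ge c_\star(\lambda)$ and $\alpha\in(0,1)$. There are a simulation level $\alpha_\tin>0$ and a constant $\epsilon_0>0$, depending only on $(c,\alpha)$, such that conditions {\normalfont(a)--(c)} imply \eqref{eq:coverage} with $\alpha$ in place of $\alpha_\tin$. If $c\ge5/4$ and $\alpha$ is below a positive constant depending only on $c$, one may take $\alpha_\tin=\alpha$.
\end{enumerate}
\end{thm}

The constant has a geometric explanation. In the least favorable model the true fit is $\bzero$, the estimated fit is essentially the noise $\bg\in\R^n$, and the prediction error is proportional to the length of the fit. For $\lambda=1$, the simulation searches the ball with center $\bg+\bg^\star$ and radius $\|\bg^\star\|_2$, where $\bg^\star$ is an independent copy of $\bg$. For large $n$ this ball stays at distance about $(\sqrt2-1)\|\bg\|_2$ from the origin. The simulation therefore recovers only the fraction $2-\sqrt2=1/c_\star$ of the error. Theorem \ref{thm:main} says that no convex set, design or covariance matrix is worse.

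\subsection{Length of the Intervals}

When the constraints play no role in the simulation, our in-sample bounds are $c_\star$ times those of CFPT. This is the price of dropping their assumptions. The next result shows that the ratio to the oracle bounds stays bounded for every geometry. Its constant is not optimized.

\begin{thm}\label{thm:length}
Let $\alpha_\tin\in(0,0.05]$, $\lambda=1$, $c=c_\star$ and $R_0=\max\{R^+(\Delta,\bSigma),R^-(\Delta,\bSigma)\}$. For every $\Lambda\ge1$,
\[
\P\Big(\hSigma\preceq\Lambda^2\bSigma\ \text{ and }\ \max\{\overline M_\tin,-\underline M_\tin\}>24\Lambda R_0\,\Big|\,\sH\Big)\le\frac{\alpha_\tin}2+\epsilon_\gamma .
\]
\end{thm}

The difference set $\cK-\cK$ has no such property. Take simplex weights on three donors with pre-treatment paths $\bzero,\bv,\bv$ and post-treatment outcomes $0,1,-1$, and let the treated unit be standard normal noise. Then $R_0=O(1/\|\bv\|_2)$. But $\pm(0,1,-1)'\in\cK-\cK$ is feasible in every draw, so $R^\pm(\cK-\cK,\bSigma)\ge2$.

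\subsection{Coverage without Gaussian Approximation}

Condition (a) can fail when there are many donors. A larger multiplier makes it unnecessary.

\begin{thm}\label{thm:subg}
There is a universal constant $c_0$ such that the following holds for $\alpha_\tin\in(0,0.05]$, $\lambda=1$ and $c\ge c_0$. Suppose that, with probability at least $1-\pi$ over $\sH$, condition {\normalfont(c)} holds and, for some $\sigma>0$,
\[
\E[e^{\bv'\bxi}|\sH]\le e^{\sigma^2\bv'\bQ\bv/2}\ \text{ for all }\bv\in\R^d,\qquad
\P(\hSigma\succeq\sigma^2\bQ\,|\,\sH)\ge1-\epsilon_\Sigma .
\]
Then \eqref{eq:coverage} holds.
\end{thm}

For $\bV=\bI$, the first condition holds whenever $\bA-\E[\bA|\sH]$ is a conditionally sub-Gaussian vector with parameter $\sigma$. The errors may be dependent across units and periods, and $d$ is unrestricted.

\section{Conclusion}\label{sec:conclusion}

The simulation of CFPT can be run without deciding which constraints bind. After reflection about the estimated weights, the multiplier $1+1/\sqrt2$ is necessary and sufficient for validity over all convex constraint sets. This optimality is within the family \eqref{eq:bounds}; we do not claim that the intervals are shortest among all procedures. Three questions remain open: whether nominal quantiles suffice in Theorem \ref{thm:main} when $\alpha_\tin>0.05$, whether they suffice in Theorem \ref{thm:sharp}(ii) when $c<5/4$, and what the best values of $\epsilon_0$ and $c_0$ are.

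\appendix

\section{Gaussian Lemmas}

Let $\nu_n$, or simply $\nu$, be the standard Gaussian measure on $\R^n$. Let $\Phi$ be the standard normal distribution function, $\oPhi=1-\Phi$, and $Z\sim\Nor(0,1)$. For $\rho\in(0,1)$ put $\bar\rho=\sqrt{1-\rho^2}$ and $\mathsf T_\rho f(\bg)=\int f(\rho\bg+\bar\rho\bx)\,\nu(d\bx)$. We use three classical results.

\begin{itemize}[leftmargin=*]
\item \emph{Isoperimetry} \citep{B75,ST78}. If $\nu(\mathcal A)\ge\Phi(v)$, the open $s$-neighborhood of $\mathcal A$ has measure at least $\Phi(v+s)$.
\item \emph{Ehrhard's inequality} \citep{E83}. For convex sets $\mathcal A_0,\mathcal A_1$ of positive measure, the function $s\mapsto\Phi^{-1}(\nu((1-s)\mathcal A_0+s\mathcal A_1))$ is concave on $[0,1]$. In particular, $\mathsf T_\rho1_{\mathcal A}$ has convex superlevel sets when $\mathcal A$ is convex.
\item \emph{Hypercontractivity} \citep{N73}. $\|\mathsf T_\rho f\|_{L^2(\nu)}\le\|f\|_{L^{1+\rho^2}(\nu)}$.
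\end{itemize}
The normal hazard rate is increasing, and at $z>0$ it is at most $z+1/z$. By the first of these facts, $\oPhi(kz)/\oPhi(z)$ decreases in $z>0$ if $k>1$ and increases if $0<k<1$.

\begin{lem}\label{lem:slice}
Let $z>0$.
\begin{enumerate}[label=\normalfont(\roman*),noitemsep]
\item A convex set of standard Gaussian measure at least $\Phi(z)$ contains the open centered ball of radius $z$.
\item Let $\cF\subseteq\R^k\times\R^n$ be convex with $\nu_{k+n}(\cF)\ge\Phi(z)$. If $\|\bv\|_2<z$, the section $\cF_{\bv}=\{\bx:(\bv,\bx)\in\cF\}$ satisfies $\nu_n(\cF_{\bv})\ge\Phi\big((z^2-\|\bv\|_2^2)^{1/2}\big)$.
\item Let $\bS_1\succeq\bS_0\succeq\bzero$. A convex Borel set with probability at least $\Phi(z)$ under $\Nor(\bzero,\bS_1)$ has probability at least $\Phi(z)$ under $\Nor(\bzero,\bS_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
A convex set that omits $\bx$ lies in a closed half-space of measure at most $\Phi(\|\bx\|_2)$. This proves (i). By Ehrhard's inequality the set $\{(\bv,s):\Phi(s)<\nu_n(\cF_{\bv})\}\subseteq\R^{k+1}$ is convex, and by Fubini's theorem it has the same measure as $\cF$. Applying (i) to it gives (ii). For (iii), apply (ii) at $\bv=\bzero$ to the preimage of the set under $(\bv,\bx)\mapsto(\bS_1-\bS_0)^{1/2}\bv+\bS_0^{1/2}\bx$.
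\end{proof}

For $W:\R^n\to[0,\infty]$ and $s>0$, let $W_{[s]}(\bg)=\inf\{W(\by):\|\by-\bg\|_2<s\}$. This function is upper semicontinuous, and it is quasi-convex if $W$ is. The next lemma says that the value of $W$ at a correlated copy of $\bg$ rarely falls below $W_{[s]}(\bg)$.

\begin{lem}\label{lem:chain}
Let $W:\R^n\to[0,\infty]$ be Borel and quasi-convex. Let $\rho\in(0,1)$, $s>0$, $D=s/\sqrt{1-\rho}$ and $0\le a<B$. Define
\[
P_W(\bg)=\nu\{\bx:W(\rho\bg+\bar\rho\bx)<W_{[s]}(\bg)\},\qquad J=\E\big(\Phi(Z-D)-a\big)_+ .
\]
For every $\varepsilon>0$ there is $\epsilon>0$, depending only on $(\varepsilon,\rho,B-a)$, such that every random vector $\bzeta$ whose law is within convex distance $\epsilon$ of $\nu$ satisfies
\[
\P\big(P_W(\bzeta)\ge B\big)\le\frac J{B-a}+\varepsilon .
\]
\end{lem}

\begin{proof}
Let $\bx_0,\bx_1,\bx_2$ be independent with law $\nu$. Put $\bg=\sqrt\rho\,\bx_0+\sqrt{1-\rho}\,\bx_1$ and $\by=\sqrt\rho\,\bx_0+\sqrt{1-\rho}\,\bx_2$. These are standard Gaussian vectors with correlation $\rho$, and given $\bx_0$ they are independent and identically distributed. Let $G(l)=\P(W(\by)<l\,|\,\bx_0)$ and $\Pi=G(W_{[s]}(\bg))$. Then $P_W(\bg)=\E[\Pi|\bg]$.

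Fix $v\in\R$. The set $\{W_{[s]}\ge l\}$ is the complement of the open $s$-neighborhood of $\{W<l\}$. If $G(l)>\Phi(v-D)$, isoperimetry for the conditional law therefore gives $\P(W_{[s]}(\bg)\ge l\,|\,\bx_0)\le\oPhi(v)$. The event $\{\Pi>\Phi(v-D)\}$ is the monotone union of these events, so it has probability at most $\oPhi(v)$. Thus $\Pi$ is stochastically dominated by $\Phi(Z-D)$, and Jensen's inequality gives
\begin{equation}\label{eq:icx}
\E\big(P_W(\bg)-a\big)_+\le J .
\end{equation}

Now fix an integer $k$. Using quantiles of $W$, choose $0=l_0<\dots<l_{k'}=\infty$ with $k'\le k$ such that each set $\mathcal S_j=\{l_{j-1}<W<l_j\}$ has measure at most $1/k$. Define $\overline P=\mathsf T_\rho1_{\{W<l_j\}}$ on $\{l_{j-1}<W_{[s]}\le l_j\}$, and $\overline P=0$ on $\{W_{[s]}=0\}$. Then $0\le\overline P-P_W\le\max_j\mathsf T_\rho1_{\mathcal S_j}$. By hypercontractivity,
\[
\int(\overline P-P_W)\,d\nu\le\Big(\sum_j\nu(\mathcal S_j)^{2/(1+\rho^2)}\Big)^{1/2}\le k^{1/2-1/(1+\rho^2)} .
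\]
The set $\{\overline P\ge B\}$ is a disjoint union of at most $k$ differences of nested convex sets. Hence, by \eqref{eq:icx} and Markov's inequality,
\[
\P\big(P_W(\bzeta)\ge B\big)\le\nu(\overline P\ge B)+2k\epsilon\le\frac{J+k^{1/2-1/(1+\rho^2)}}{B-a}+2k\epsilon .
\]
The exponent of $k$ is negative. Choose $k$ large and then $\epsilon$ small.
\end{proof}

\section{The Main Estimate}

From now on we condition on $\sH$. Write $|\bu|^2=\bu'\bQ\bu$. Factor $\bSigma=\bGamma\bGamma'$, where $\bGamma$ has $n$ linearly independent columns, and put $\langle\bx,\bu\rangle=(\bGamma\bx)'\bu$ for $\bx\in\R^n$. Then $\bxi=\bGamma\bzeta$ almost surely, for a vector $\bzeta$ whose law is within convex distance $\epsilon_\gamma$ of $\nu_n$. The set $\Delta$ is convex and contains $\bzero$. Optimality of $\bbeta_0$ gives
\begin{equation}\label{eq:pop}
\bgamma'\bu\le0\qquad\text{for all }\bu\in\Delta .
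\end{equation}

Call $(\bg,\bdelta)\in\R^n\times\Delta$ a \emph{solution pair} if $\bdelta$ attains
\[
M(\bg)=\sup_{\bu\in\Delta}\big\{2\langle\bg,\bu\rangle+2\bgamma'\bu-|\bu|^2\big\}.
\]
Thus $(\bzeta,\hdelta)$ is a solution pair. The convex function $M$ is finite, because $\bgamma$ and the columns of $\bGamma$ lie in the range of $\bQ$. For a solution pair put
\[
q=|\bdelta|^2,\qquad m=\langle\bg,\bdelta\rangle+\bgamma'\bdelta-q .
\]
Then $M(\bg)=q+2m$, and the first-order condition reads
\begin{equation}\label{eq:foc}
\bdelta'\bQ\bu\ge\langle\bg,\bu\rangle+\bgamma'\bu-m\qquad\text{for all }\bu\in\Delta .
\end{equation}
Taking $\bu=\bzero$ gives $m\ge0$. With \eqref{eq:pop}, this gives $q\le\langle\bg,\bdelta\rangle$. In particular,
\begin{equation}\label{eq:basic}
|\hdelta|^2\le\bxi'\hdelta .
\end{equation}

Fix a seminorm $N$ on $\R^d$ and numbers $z>0$ and $r\in(0,1)$. Set
\[
b=1+r^2,\qquad\kappa=\frac{1-r^2}r,\qquad L=\frac{1+r}r,\qquad\rho=\frac{2r}b,\qquad\bar\rho=\frac{1-r^2}b .
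\]
Call a solution pair \emph{exceptional} if $N(\bdelta)>0$ and the convex set
\[
\cF(\bdelta)=\big\{\bx:\ \kappa\langle\bx,\bdelta-\bu\rangle<|\bdelta-\bu|^2\ \text{ for all }\bu\in\Delta\text{ with }N(\bu)\le rN(\bdelta)\big\}
\]
has $\nu$-measure at least $\Phi(z)$. Lemma \ref{lem:reduce} below shows that the in-sample bounds can fail only at exceptional pairs.

The idea of the next proof is to rank the exceptional pairs. A multiple of the solution of a higher-ranked pair is an admissible $\bu$ for a lower-ranked pair, and this puts us in the situation of Lemma \ref{lem:chain}. The ranking works only among pairs of similar size, so we first sort the pairs into a bounded number of size classes. Put
\[
\chi(v)=1-e^{-|v|},\qquad \ell(\mu)=\mu^{-r^2}-1+r^2(\mu-1).
\]

\begin{prop}\label{prop:main}
Let $t\in(0,1)$, $\theta\in(0,2)$, $\eta,T\in(0,L)$, $w,\omega>0$, $s>\bar\rho w$ and $\bar\mu\ge1$. Put $\overline T=\max\{\eta,2T-\eta\}$, $\mu_0=1-T/L$,
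\[
\underline\Lambda=\min\Big\{1-\frac\eta L,\ \frac\theta2\Big\},\qquad
\overline\Lambda=\max\Big\{\frac{1-\eta/L}{\mu_0^2},\ \frac1{\mu_0}\Big\}.
\]
Let $I_1,\dots,I_k$ be intervals that cover $[\log\underline\Lambda,\log\overline\Lambda]$. Assume that, whenever $v_0$ and $v_1$ lie in the same interval, $\mu=\exp\{(v_0-v_1)/(1-r^2)\}$ satisfies
\begin{equation}\label{eq:P0}
\mu\le\bar\mu,\qquad\ell(\mu)\le\omega\{\chi(v_0)+\chi(v_1)\}.
\end{equation}
Assume also that
\begin{equation}\label{eq:P1}
\begin{aligned}
b-\theta-\theta r^2(\bar\mu-1)&>2\omega,&\qquad \eta\{1-r^2(\bar\mu-1)\}-bs&>\overline T\omega,\\
\theta-2r\bar\mu&>2\omega\bar\mu^{r^2},&\kappa t-\eta&>\overline T\omega\bar\mu^{r^2}.
\end{aligned}
\end{equation}
Define
\[
D=\frac{s-\bar\rho w}{\sqrt{1-\rho}},\qquad
B(z)=\Phi\big(z\sqrt{1-t^2}\big)\big\{\oPhi((t-w)z)-\oPhi((t+w)z)\big\},
\]
and, for $0\le a<B(z)$,
\[
\Psi(z,a)=2\oPhi(Tz/2)+k\,\frac{\E(\Phi(Z-Dz)-a)_+}{B(z)-a}.
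\]
Then there is a Borel set $\cB$ that contains the first component of every exceptional pair and has the following property. For every $\varepsilon>0$, $\P(\bzeta\in\cB)\le\Psi(z,a)+\varepsilon$ provided $\epsilon_\gamma$ is below a positive constant. This constant depends only on $\varepsilon$, $r$, $z$, $a$ and the numbers chosen above.
\end{prop}

\begin{proof}
\textit{Step 1: basic bounds.}
For an exceptional pair put $\sigma=z\|\bGamma'\bdelta\|_2$. Taking $\bu=r\bdelta$ shows that $\cF(\bdelta)\subseteq\{\bx:L\langle\bx,\bdelta\rangle<q\}$. Hence $q>0$ and $q\ge L\sigma$. Since $q\le\langle\bg,\bdelta\rangle$, also $\sigma>0$. In particular there are no exceptional pairs if $\bSigma=\bzero$. Define the \emph{size} of the pair by
\[
h=q+\theta m-\eta\sigma\ \ge\ \underline\Lambda(q+2m)>0 .
\]

\textit{Step 2: size classes.}
Choose $H$ with $\nu(M<H)\le\oPhi(Tz/2)\le\nu(M\le H)$. Let $\cB_0$ be the union of $\{M<H\}$ and the set of points at distance more than $Tz$ from $\{M\le H\}$. The first set is convex and the second has a convex complement. By isoperimetry,
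\begin{equation}\label{eq:B0}
\P(\bzeta\in\cB_0)\le2\oPhi(Tz/2)+2\epsilon_\gamma .
\end{equation}
Consider an exceptional pair with $\bg\notin\cB_0$. There is a point $\widetilde\bg$ with $\|\widetilde\bg-\bg\|_2\le Tz$ and $M(\widetilde\bg)\le H$. Using $\bu=\mu\bdelta$ in the definition of $M(\widetilde\bg)$, we obtain
\begin{equation}\label{eq:H}
2\mu(q+m-T\sigma)-\mu^2q\ \le\ H\ \le\ q+2m\qquad\text{for all }\mu\in[0,1].
\end{equation}
The upper bound gives $h\ge\underline\Lambda H$. Next, we have
\[
h\le\overline\Lambda\{2\mu_0(q+m-T\sigma)-\mu_0^2q\}\le\overline\Lambda H .
\]
To check the first inequality, note that both sides are affine in $\sigma\in[0,q/L]$, and that the coefficients of $m$ satisfy $\theta\le2\mu_0\overline\Lambda$. At the two endpoints, the coefficients of $q$ satisfy $1\le\overline\Lambda\mu_0(2-\mu_0)$ and $1-\eta/L\le\overline\Lambda\mu_0^2$.

So $H>0$, and $v=\log(h/H)$ lies in some $I_j$. Let $\mathcal E_j$ be the set of exceptional pairs with $\bg\notin\cB_0$ and $v\in I_j$. Taking $\mu=1$ in \eqref{eq:H} also gives
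\begin{equation}\label{eq:dev}
h\chi(v)\le|h-H|\le2m+\overline T\sigma .
\end{equation}

\textit{Step 3: comparing two pairs of one class.}
Let $(\bg_0,\bdelta_0),(\bg_1,\bdelta_1)\in\mathcal E_j$, and index the associated quantities by $0$ and $1$. Define the concave function
\[
\cT(\mu)=b\mu(q_1+m_1-s\sigma_1)-r^2\mu^2q_1-2r\mu m_0-q_0+\kappa t\sigma_0 .
\]
Take $\mu=(h_0/h_1)^{1/(1-r^2)}$, which lies in $[1/\bar\mu,\bar\mu]$. Substituting $q_i=h_i-\theta m_i+\eta\sigma_i$ gives
\begin{align*}
\cT(\mu)={}&-\mu h_1\ell(\mu)+\mu\{b-\theta+\theta r^2(\mu-1)\}m_1+\mu\big[\eta\{1-r^2(\mu-1)\}-bs\big]\sigma_1\\
&+(\theta-2r\mu)m_0+(\kappa t-\eta)\sigma_0 .
\end{align*}
Since $\mu h_1=\mu^{r^2}h_0$, \eqref{eq:P0} and \eqref{eq:dev} give
\[
\mu h_1\ell(\mu)\le\omega\mu(2m_1+\overline T\sigma_1)+\omega\bar\mu^{r^2}(2m_0+\overline T\sigma_0).
\]
Now use \eqref{eq:P1} and $|\mu-1|\le\bar\mu-1$. We get $\cT(\mu)\ge\varepsilon_1\sigma_0$, where $\varepsilon_1=\kappa t-\eta-\overline T\omega\bar\mu^{r^2}>0$. Also $\cT(0)\ge-q_0$. By concavity,
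\begin{equation}\label{eq:T}
\cT(\varsigma\mu)\ge0,\qquad\text{where }\ \varsigma=\frac{q_0}{q_0+\varepsilon_1\sigma_0}<1 .
\end{equation}
Note that $\varsigma$ depends only on the pair $(\bg_0,\bdelta_0)$.

\textit{Step 4: the ranking.}
To each pair in $\mathcal E_j$ attach a rank and an open half-space,
\[
\psi=\frac{h^{1/(1-r^2)}}{N(\bdelta)},\qquad\mathcal O=\{\by:\langle\by-\bg,\bdelta\rangle>-s\sigma\}.
\]
Let $F(\by)$ be the supremum of $\psi$ over the pairs in $\mathcal E_j$ whose half-space contains $\by$, with $\sup\emptyset=0$. The sublevel sets of $F$ are closed and convex. Each $\mathcal O$ contains the open ball of radius $sz$ around $\bg$, so
\begin{equation}\label{eq:above}
F_{[sz]}(\bg_0)\ge\psi_0\qquad\text{for every }(\bg_0,\bdelta_0)\in\mathcal E_j .
\end{equation}
We claim that
\begin{equation}\label{eq:below}
F(\rho\bg_0-\bar\rho\bx)<\psi_0\qquad\text{whenever }\bx\in\cF(\bdelta_0)\text{ and }\langle\bx,\bdelta_0\rangle=t\sigma_0 .
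\end{equation}
Suppose not, and put $\by=\rho\bg_0-\bar\rho\bx$. Then some $(\bg_1,\bdelta_1)\in\mathcal E_j$ has $\psi_1\ge\varsigma\psi_0$ and $\by\in\mathcal O_1$. With $\mu$ as in Step 3, let $\widetilde\mu=\varsigma\mu$ and $\bu=r\widetilde\mu\bdelta_1$. We have $\bu\in\Delta$, because $r\bar\mu<\theta/2<1$. Moreover,
\[
N(\bu)=r\,\frac{\varsigma\psi_0}{\psi_1}\,N(\bdelta_0)\le rN(\bdelta_0).
\]
Since $\bx\in\cF(\bdelta_0)$, it follows that
\begin{align*}
0&>\kappa\langle\bx,\bdelta_0-\bu\rangle-|\bdelta_0-\bu|^2\\
&=\kappa t\sigma_0-q_0-(1-r^2)\widetilde\mu\langle\bx,\bdelta_1\rangle+2r\widetilde\mu\,\bdelta_0'\bQ\bdelta_1-r^2\widetilde\mu^2q_1\\
&\ge\kappa t\sigma_0-q_0+b\widetilde\mu\langle\by,\bdelta_1\rangle+2r\widetilde\mu(\bgamma'\bdelta_1-m_0)-r^2\widetilde\mu^2q_1\\
&\ge\cT(\widetilde\mu)-(b-2r)\widetilde\mu\,\bgamma'\bdelta_1 .
\end{align*}
The third line uses \eqref{eq:foc} for $(\bg_0,\bdelta_0)$. The fourth uses $\by\in\mathcal O_1$, that is, $\langle\by,\bdelta_1\rangle>q_1+m_1-\bgamma'\bdelta_1-s\sigma_1$. The last expression is non-negative by \eqref{eq:T} and \eqref{eq:pop}. This contradiction proves \eqref{eq:below}.

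\textit{Step 5: conclusion.}
Let $W=F_{[\bar\rho wz]}$, so that $W_{[(s-\bar\rho w)z]}=F_{[sz]}$. Fix $(\bg_0,\bdelta_0)\in\mathcal E_j$. Let $\be$ be the unit vector along $\bGamma'\bdelta_0$, and write $\bx=X\be+\bx^\perp$ with $\bx^\perp$ orthogonal to $\be$. By Lemma \ref{lem:slice}(ii), the set
\[
\{\bx:\ |X-tz|<wz,\ \ tz\be+\bx^\perp\in\cF(\bdelta_0)\}
\]
has measure at least $B(z)$. On this set, \eqref{eq:below} and \eqref{eq:above} give
\[
W(\rho\bg_0-\bar\rho\bx)<\psi_0\le W_{[(s-\bar\rho w)z]}(\bg_0).
\]
As $\nu$ is symmetric, $P_W(\bg_0)\ge B(z)$, where $P_W$ is defined as in Lemma \ref{lem:chain} with radius $(s-\bar\rho w)z$. Put $\cB_j=\{P_W\ge B(z)\}$ and $\cB=\bigcup_{j=0}^k\cB_j$. The result follows from \eqref{eq:B0} and $k$ applications of Lemma \ref{lem:chain}.
\end{proof}

\section{Proofs of the Theorems}

Throughout, $N(\bdelta)=|\bp'\bdelta|$.

\begin{lem}\label{lem:reduce}
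Let $c\ge c_\star(\lambda)$ and $r=1/(2c-1)$. Let $\alpha_\tin\le0.05$ and $\epsilon_0\le0.02\alpha_\tin$, and define $z$ by $2\oPhi(z)=1.02\alpha_\tin$. On the event in condition {\normalfont(b)}, if $\mathsf{InErr}(\tau)\notin[\underline M_\tin,\overline M_\tin]$, then $(\bzeta,\hdelta)$ is exceptional.
\end{lem}

\begin{proof}
We have $c>1$ and $2(c-1)(c\lambda-1)\ge1$. Hence $r\in(0,1)$, $c\lambda(1-r)\ge1$ and $2c(1-r)=\kappa$. If the bounds fail, then $\phi(\hdelta)>cR\ge0$ for one of the two choices $\phi(\bdelta)=\mp\bp'\bdelta$, $R=R^\pm(\Delta^\star,\hSigma)$. In particular $N(\hdelta)=\phi(\hdelta)>0$. By the definition of $R$, the set
\[
\cC=\{\bv:\ 2\bv'\bdelta<|\bdelta|^2\ \text{ for all }\bdelta\in\Delta^\star\text{ with }\phi(\bdelta)>R\}
\]
has probability at least $1-\alpha_\tin/2$ under $\Nor(\bzero,\hSigma)$. It is convex, and it is Borel because its complement is $\sigma$-compact. By Lemma \ref{lem:slice}(iii), the same bound holds for the covariance matrix $\bSigma^{1/2}(\bI-\bE)\bSigma^{1/2}$. The Kullback--Leibler divergence of $\Nor(\bzero,\bI-\bE)$ from $\Nor(\bzero,\bI)$ is at most $\|\bE\|_{\mathtt F}^2/2$. By Pinsker's inequality, the probability of $\cC$ under $\Nor(\bzero,\bSigma)$ is at least $1-\alpha_\tin/2-\epsilon_0/2\ge\Phi(z)$.

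Let $\bu\in\Delta$ with $N(\bu)\le rN(\hdelta)$, and put $\bdelta=(\hdelta-\bu)/\{c(1-r)\}$. The set $\Delta^\star=\lambda(\hdelta-\Delta)$ is convex and contains $\bzero$, so $\bdelta\in\Delta^\star$. Also $\phi(\bdelta)\ge\phi(\hdelta)/c>R$. Every $\bv\in\cC$ therefore satisfies $\kappa\bv'(\hdelta-\bu)<|\hdelta-\bu|^2$. Hence $\cF(\hdelta)\supseteq\{\bx:\bGamma\bx\in\cC\}$, which proves the lemma.
\end{proof}

The same argument, with $\phi=N$ a general seminorm, is the only change needed for Remark \ref{rem:sim}.

\subsection{Proof of Theorem \ref{thm:main}}

Here $r=\sqrt2-1$, $\kappa=2$, $L=2+\sqrt2$ and $\rho=\bar\rho=1/\sqrt2$. We apply Proposition \ref{prop:main} with
\[
t=0.997,\quad\theta=1.1,\quad\eta=1.976,\quad T=2.5,\quad w=0.15,\quad\omega=0.0057,\quad s=1.614,\quad\bar\mu=1.2 .
\]
Then $\overline T=3.024$, $\underline\Lambda>0.42>e^{-0.9}$ and $\overline\Lambda<5.9<e^{1.8}$. Cut $[-0.9,1.8]$ at $0$, $\pm0.03$, $\pm0.09$, $\pm0.18$, and at the multiples of $0.15$ of absolute value at least $0.3$. This gives $k=22$ intervals.

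\textit{Verification of \eqref{eq:P0}.}
Within an interval, $\mu\le e^{0.15/(1-r^2)}<1.1985$. The function $y\mapsto\ell(e^y)$ vanishes at $0$ together with its derivative, and its second derivative increases on $[-1,1]$. So $\ell(e^y)/y^2$ increases there. At $y=0.15/(1-r^2)$ we have $\ell(e^y)<0.00347$. Hence $\ell(\mu)\le0.155(v_0-v_1)^2$.

For $0\le v_0<v_1$, the ratio $(v_1-v_0)^2/\{\chi(v_0)+\chi(v_1)\}$ decreases in $v_0$. It increases in $v_1$, because $\chi'(v)/\chi(v)\le1/v$. On each interval it is therefore largest at the endpoints. On the first five intervals to either side of $0$, its values there are below $0.0305$, $0.0312$, $0.0324$, $0.0340$ and $0.0363$. On the remaining intervals they are smaller than on the fifth. Since $0.155\times0.0363<\omega$, \eqref{eq:P0} holds.

\textit{Verification of \eqref{eq:P1}.}
To five decimals, the four inequalities read
\[
0.03383>0.01140,\qquad0.01728>0.01724,\qquad0.10589>0.01176,\qquad0.01800>0.01778 .
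\]

\textit{Evaluation of $\Psi$.}
We have $D\approx2.78630$. Take $a=a(z)=\oPhi(Dz/2)$. For independent standard normal variables $Z_1,Z_2$,
\[
J(z):=\E\big(\Phi(Z-Dz)-a\big)_+=\P(Z_1+Z_2>Dz,\ Z_2\le Dz/2)=\tfrac12\big\{\oPhi(Dz/\sqrt2)-a^2\big\}.
\]
At $z=1.95$,
\[
\oPhi(Dz/\sqrt2)\approx6.104\times10^{-5},\qquad a\approx0.003297,\qquad B\approx0.02052,\qquad2\oPhi(Tz/2)\approx0.01479 .
\]
Thus $J<2.52\times10^{-5}$ and $B-a>0.0172$, which give $\Psi<0.0471$. Since $2\oPhi(1.95)>0.0511$, the bound
\begin{equation}\label{eq:Psi}
\Psi(z,a(z))\le0.93\times2\oPhi(z)
\end{equation}
holds at $z=1.95$.

We extend \eqref{eq:Psi} to all $z\ge1.95$. Because $t-w<1$, while $t+w$, $D/2$ and $T/2$ exceed $1$, the ratio $\{B(z)-a(z)\}/\oPhi(z)$ increases and $\oPhi(Tz/2)/\oPhi(z)$ decreases. Next, $J(z)=\frac{z^2}{2\pi}\int e^{-z^2\|\bx\|_2^2/2}\,d\bx$, where the integral is over a fixed planar region on which $\|\bx\|_2^2\ge D^2/2>3.88$. Therefore
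\[
\frac d{dz}\log\frac{J(z)}{\oPhi(z)^2}\le\frac2z-3.88z+2\Big(z+\frac1z\Big)<0\qquad\text{for }z\ge1.95 .
\]
So $\Psi(z,a(z))/\oPhi(z)$ decreases, and \eqref{eq:Psi} holds for all $z\ge1.95$.

\textit{Conclusion.}
The number $z$ in Lemma \ref{lem:reduce} exceeds $1.95$, because $1.02\alpha_\tin\le0.051$. By \eqref{eq:Psi}, $\Psi<0.95\alpha_\tin$. Take $\varepsilon=0.05\alpha_\tin$ in Proposition \ref{prop:main}, and choose $\epsilon_0\le0.02\alpha_\tin$ below the resulting constant. Under (a) and (b), the in-sample bounds fail with conditional probability at most $\alpha_\tin+\epsilon_\Sigma$. Under (c), the out-of-sample bounds fail with conditional probability at most $\alpha_\tout$. A union bound gives \eqref{eq:coverage}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

\textit{Part (i).}
Let $r_\lambda=\sqrt{1+\lambda^{-2}}-\lambda^{-1}$, so that $\lambda(1-r_\lambda)=1/c_\star(\lambda)$. Since $c<c_\star(\lambda)$, there is $\varepsilon>0$ with
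\[
\varepsilon_2:=\frac1{1+\varepsilon}-c\lambda\Big(1-\frac{r_\lambda}{1+\varepsilon}\Big)>0 .
\]
For each $n$, choose a polytope $\mathcal P\subseteq\R^n$ lying between the centered balls of radii $(1+\varepsilon/2)\sqrt n$ and $(1+\varepsilon)\sqrt n$. There are $n+1$ pre-treatment periods and one post-treatment period. One donor has outcome zero throughout. For each vertex $\bv$ of $\mathcal P$, another donor has pre-treatment path $(\bv,1)$ and post-treatment outcome $n$. The untreated outcomes of the treated unit are independent standard normal variables, with pre-treatment path $(\bg,g_{n+1})$. Let $\cK$ be the simplex and $\bV=\bI$.

The attainable fitted paths are the pairs $(\bx,t)$ with $t\in[0,1]$ and $\bx\in t\mathcal P$, and the corresponding prediction is $nt$. The unique $\bbeta_0$ puts all weight on the zero donor. With probability tending to one, $\bg\in\mathcal P$. In that case $(\bg,1)$ is attainable, so the fitted path $(\widehat\bx,\widehat t)$ satisfies $\|\widehat\bx-\bg\|_2\le|g_{n+1}-1|$. Hence
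\[
\|\widehat\bx\|_2=\sqrt n\,\{1+o_\P(1)\},\qquad\bp'\hdelta=n\widehat t\ge n\Big\{\frac1{1+\varepsilon}-o_\P(1)\Big\}.
\]

Write the simulated score as $\bG=\bZ'(\bg^\star,g^\star_{n+1})$, where $(\bg^\star,g^\star_{n+1})$ is standard Gaussian and independent of the data. Suppose that $\lambda(\hbeta-\bbeta)\in\cM(\Delta^\star,\bG)$ and that $\bbeta$ has fitted path $(\bx,t)$. Completing the square shows that $(\widehat\bx-\bx,\widehat t-t)$ lies in the ball with center $(\bg^\star,g^\star_{n+1})/\lambda$ whose boundary passes through the origin. Therefore
\[
(1+\varepsilon)\sqrt n\,t\ge\|\bx\|_2\ge\|\widehat\bx-\bg^\star/\lambda\|_2-\|(\bg^\star,g^\star_{n+1})\|_2/\lambda=\sqrt n\,\{r_\lambda+o_\P(1)\}.
\]
The remainder does not depend on $\bbeta$. Since $\widehat t\le1$, the simulated supremum of $\bp'\bdelta$ is at most $\lambda n\{1-r_\lambda/(1+\varepsilon)+o_\P(1)\}$. By Markov's inequality, its conditional quantile $R^-$ obeys a bound of the same form. Thus
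\[
\underline M_\tin-\mathsf{InErr}(\tau)=\bp'\hdelta-cR^-\ge n\{\varepsilon_2-o_\P(1)\}.
\]
The out-of-sample error is standard normal and its bounds do not depend on $n$. So the coverage tends to zero.

\medskip
\textit{Part (ii).}
Let $r=1/(2c-1)$. Fix $T\in(2,L)$ and $\theta\in(2r,b)$. For small $w>0$ put
\[
t=1-w/2,\qquad\eta=\kappa(1-w),\qquad s=\kappa(1-2w)/b .
\]
As $w\to0$,
\[
\frac{D^2}2\longrightarrow\frac{\kappa^2}{2b^2(1-\rho)}=\frac{(1+r)^2}{2r^2(1+r^2)} .
\]
This limit decreases in $r$. It exceeds $1$ for all $r<1$, and it exceeds $2$ for $r\le2/3$, that is, for $c\ge5/4$. Fix $w$ so that $D^2/2>1$, and so that $D^2/2>2$ if $c\ge5/4$.

The inequalities \eqref{eq:P1} hold at $\bar\mu=1$, $\omega=0$, and hence for some $\bar\mu>1$ and $\omega>0$. If $|v_0-v_1|\le1$, then $\ell(\mu)=O((v_0-v_1)^2)$, while $\chi(v_0)+\chi(v_1)\ge\chi(v_0-v_1)\ge|v_0-v_1|/2$. So \eqref{eq:P0} holds for a sufficiently fine finite partition. Since $t-w<1$, we have $B(z)\ge\oPhi(z)$ for large $z$, and then
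\[
\Psi(z,0)\le2\oPhi(Tz/2)+k\,\frac{\oPhi(Dz/\sqrt2)}{\oPhi(z)} .
\]
This tends to zero as $z\to\infty$, and it is $o(\oPhi(z))$ if $D^2/2>2$. Lemma \ref{lem:reduce} and Proposition \ref{prop:main} now give both claims, as at the end of the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:length}}

Let $S(\bv)=\sup\{N(\bu):\bu\in\cM(\Delta,\bv)\}$. Since $\Delta$ is convex and contains $\bzero$, we have $S(k\bv)\le kS(\bv)$ for $k\ge1$. We first prove that, for every $\bG\in\R^d$,
\begin{equation}\label{eq:ten}
N(\bdelta)\le10\,\overline S\quad\text{for all }\bdelta\in\cM(\Delta^\star,\bG),\qquad\text{where }\overline S=\max\{S(\pm\bxi),S(\pm\bG)\}.
\end{equation}
Put $\|\bu\|_*=\max\{|\bxi'\bu|,|\bG'\bu|\}$. If $\bu\in\Delta$, $k\ge1$ and $|\bu|^2\le2k\|\bu\|_*$, then $N(\bu)\le k\overline S$. Let $A_0=\|\hdelta\|_*$ and $A_1=\|\bdelta\|_*$. Then $|\bdelta|^2\le2A_1$, and \eqref{eq:basic} gives $|\hdelta|^2\le A_0$ and $N(\hdelta)\le\overline S$.

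If $A_1\ge7A_0/5$, take $\bu=\hdelta-\bdelta\in\Delta$. Then $\|\bu\|_*\ge2A_1/7$ and
\[
|\bu|^2\le\big(\sqrt{5/7}+\sqrt2\big)^2A_1\le18\|\bu\|_* .
\]
So $N(\bu)\le9\overline S$ and $N(\bdelta)\le10\overline S$. If $A_1<7A_0/5$, take $\bu=\hdelta-\bdelta/3\in\Delta$. Then $\|\bu\|_*\ge8A_0/15$ and
\[
|\bu|^2\le\big(1+\sqrt{14/5}/3\big)^2A_0\le\tfrac{14}3\|\bu\|_* .
\]
So $N(\bu)\le7\overline S/3$ and $N(\bdelta)\le3\{N(\bu)+N(\hdelta)\}\le10\overline S$. This proves \eqref{eq:ten}.

We may assume $R_0<\infty$. Let $z_1=\Phi^{-1}(1-\alpha_\tin)$. The convex set $\cG=\{S\le R_0\}$ has probability at least $\Phi(z_1)$ under $\Nor(\bzero,\bSigma)$. By Lemma \ref{lem:slice}(i), its preimage $\cG'$ under $\bGamma$ contains the open centered ball of radius $z_1$. So $1.4\,\cG'$ contains the open $0.4z_1$-neighborhood of $\cG'$, and by isoperimetry $1.4\,\cG$ has probability at least $\Phi(1.4z_1)$. We have $\oPhi(1.4z_1)\le\alpha_\tin/4$ at $\alpha_\tin=0.05$, where the left side is below $0.011$, and hence at all smaller levels.

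The convex set $\cG_1=1.4\,(\cG\cap-\cG)$ therefore has probability at least $1-\alpha_\tin/2$ under $\Nor(\bzero,\bSigma)$, and $\P(\bxi\notin\cG_1)\le\alpha_\tin/2+\epsilon_\gamma$. If $\hSigma\preceq\Lambda^2\bSigma$, Lemma \ref{lem:slice}(iii) shows that $\Lambda\cG_1$ has probability at least $1-\alpha_\tin/2$ under $\Nor(\bzero,\hSigma)$. For $\bxi\in\cG_1$ and $\bG\in\Lambda\cG_1$ we have $\overline S\le1.4\Lambda R_0$. By \eqref{eq:ten}, $R^\pm(\Delta^\star,\hSigma)\le14\Lambda R_0$ whenever $\bxi\in\cG_1$. Finally, $14c_\star<24$. \qed

\subsection{Proof of Theorem \ref{thm:subg}}

Dividing $\bQ$, $\bxi$ and the simulated scores by $\sigma^2$ leaves the bounds unchanged, so we may assume $\sigma=1$. Let $\bG\sim\Nor(\bzero,\bQ)$ and $z=\Phi^{-1}(1-\alpha_\tin/2)$. We use the tail form of Talagrand's comparison inequality \citep[Sections 8.5--8.6]{V18}. There is a universal $K\ge1$ such that, for every nonempty $\mathcal S\subseteq\R^d$ and $y\ge1$,
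\begin{equation}\label{eq:tal}
\P\Big(\sup_{\bu\in\mathcal S}\bxi'\bu>K\Big\{\E\sup_{\bu\in\mathcal S}\bG'\bu+y\sup_{\bu\in\mathcal S}|\bu|\Big\}\Big)\le2e^{-y^2}.
\end{equation}
Take $c_0=41K$. Let $\mathcal U$ be the set of $\bdelta\in\Delta$ such that, with probability at least $\Phi(z)$,
\begin{equation}\label{eq:U}
2c\,\bG'(2\bdelta-\bu)<|2\bdelta-\bu|^2\qquad\text{for all }\bu\in\Delta\text{ with }N(\bu)\le N(\bdelta).
\end{equation}
Suppose that $\hSigma\succeq\bQ$ and that the in-sample bounds fail. Then $\hdelta\in\mathcal U$, by the proof of Lemma \ref{lem:reduce} applied to the points $(2\hdelta-\bu)/c\in\Delta^\star$.

Taking $\bu=\bdelta$ in \eqref{eq:U} shows that $|\bdelta|\ge2cz$ on $\mathcal U$. So $\mathcal U$ is the union of the shells $\mathcal U_j=\{\bdelta\in\mathcal U:\varrho_j\le|\bdelta|<2\varrho_j\}$, where $\varrho_j=2^{j+1}cz$ and $j\ge0$. Let $\mathcal S$ be a nonempty finite subset of $\mathcal U_j$, and let $\bdelta$ maximize $N$ on $\mathcal S$. By \eqref{eq:U}, the variable $\max_{\bu\in\mathcal S}\bG'(2\bdelta-\bu)$ has median at most $18\varrho_j^2/c$. By the Gaussian Poincar\'e inequality, its standard deviation is at most $6\varrho_j\le2\varrho_j^2/c$. Its mean equals $\E\max_{\bu\in\mathcal S}\bG'\bu$. Since $\mathcal S$ is arbitrary,
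\[
\E\sup_{\bu\in\mathcal U_j}\bG'\bu\le20\varrho_j^2/c .
\]
If $\hdelta\in\mathcal U_j$, then \eqref{eq:basic} gives $\sup_{\bu\in\mathcal U_j}\bxi'\bu\ge\varrho_j^2$. By \eqref{eq:tal} with $y=\varrho_j/(4K)$, this has probability at most $2\exp(-400\cdot4^jz^2)$. The sum over $j$ is less than $2\oPhi(z)=\alpha_\tin$. A union bound with the out-of-sample error gives \eqref{eq:coverage}. \qed

\end{document}
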